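# Optimal extraction of scaling exponents from finite hyperuniform systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** The exponent $\alpha$ in the small-wavenumber law $S(k)\sim k^\alpha$ of a hyperuniform system is usually obtained by fitting a window of finite-size data. However the window is chosen, such a fit has a worst-case error that decays no faster than a power of the box side $L$. Here we determine the smallest possible error when the corrections to scaling are analytic, and we construct estimators that attain it. For exact data the optimal error is exponentially small in the number of wavenumber shells. In two dimensions it is $\exp[-(c+o(1))N/\sqrt{\ln N}]$ for $N$ particles, with an explicit constant $c$, and a closed-form combination of the values of $\ln S(k)$ attains it up to a factor tending to one. For noisy data we find the minimax error, including its constant, in every dimension. We also show that the number variance for radii up to $L/4$, and the spreadability at times of order $L$, each determine $\alpha$ with exponentially small error in all three hyperuniformity classes. All results are proved, and no simulations are used.

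## I. INTRODUCTION

Hyperuniform systems have vanishing density fluctuations at infinite wavelength [1,2]. Many of them have a structure factor that obeys

$$S(k)\sim k^\alpha\qquad(k\to0).\tag{1}$$

The cases $\alpha>1$, $\alpha=1$ and $0<\alpha<1$ define Classes I, II and III.

Three methods are commonly used to measure $\alpha$. The first fits $S(k)$ directly. The second fits the growth of the number variance $\sigma_N^2(R)$ with the window radius $R$. The third fits the long-time decay of the diffusion spreadability [3,4]. Each relies on a limit that a finite box cannot reach.

Liu, Li, Tian, Yan and Zhang [5] recently combined the three methods in a protocol that selects fitting windows and averages the resulting slopes. On two-dimensional benchmarks with 200 particles, its relative error lies between 0.1% and 4.3%. Those authors present the output as an effective exponent with no error guarantee. For $\alpha\ge1$ they use the number variance only to identify the class.

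Other studies treat parts of the problem. Binning and spectral leakage are analyzed in Refs. [6,7]. Yuan and Torquato [8] improve the spreadability fit by adding correction terms, and demonstrate the gain on model media. Mastrilli, Błaszczyszyn and Lavancier [9] give a consistent estimator from a single pattern, with a logarithmic rate, under weaker spectral assumptions than ours. References [10,11] test whether a pattern is hyperuniform. To our knowledge, the accuracy with which a finite box determines $\alpha$ has not been found.

In this work we find that accuracy for spectra with analytic corrections to scaling. We build on two ideas from other fields. Blaschke products govern the optimal recovery of bounded analytic functions from samples [12,13], and we adapt them to the coefficient of a logarithmic singularity. Broadband regression estimates the memory parameter of a time series at a nearly parametric rate when the rest of the spectrum is analytic [14,15]. Our result for noisy data is its counterpart for a bounded band in $d$ dimensions.

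Section II defines the systems, and Sec. III shows what limits window fits. Section IV gives the protocol. Section V states its guarantees and applies them to the benchmarks of Ref. [5]. Section VI concludes, and the Appendices contain the proofs.

## II. FINITE SYSTEMS AND BENCHMARK SPECTRA

We consider an ensemble of $N$ points in a periodic cube of side $L$ in $d$ dimensions, at fixed density $\rho=N/L^d$. At the nonzero wave vectors $\mathbf k\in(2\pi/L)\mathbb Z^d$,

$$S(\mathbf k)=\langle I(\mathbf k)\rangle,\qquad I(\mathbf k)=\frac1N\Big|\sum_j e^{-i\mathbf k\cdot\mathbf x_j}\Big|^2\le N.\tag{2}$$

We call the spectrum *admissible* if, for $0<k<k_{\max}$,

$$S(\mathbf k)=A\,k^\alpha e^{g(z)},\qquad z=(k/\Lambda)^s,\tag{3}$$

where $g$ is analytic in the unit disk, real on the real axis, and bounded in modulus by $B$. The constants $\Lambda>k_{\max}$, $B>0$ and $s\in(0,2]$ are given. The amplitude $A$, the exponent $\alpha$ and the function $g$ are unknown. Nothing is assumed for $k\ge k_{\max}$.

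The choice $s=2$ allows all even-power corrections, and $s=1$ allows all integer powers. Any departure of the box values from Eq. (3) is treated as an error in the data.

Put $q=(k_{\max}/\Lambda)^s$ and $X=(k_{\max}L/2\pi)^2$. The wave vectors in the band lie on $n$ shells $z_1<\dots<z_n<q$. Here $z_j=q(\ell_j/X)^{s/2}$, and $\ell_j$ runs over the positive integers below $X$ that are sums of $d$ squares. We write $S_j$ for the value of $S$ on shell $j$.

Both benchmark spectra of Ref. [5] are admissible. The targeted power laws [16] have $g=0$. The planar Gaussian pair statistics [17] have

$$S(k)=1-e^{-k^2/4\pi\rho}.\tag{4}$$

Taking $s=2$ and $\Lambda^2=4\pi^2\rho$ gives $\alpha=2$ and

$$g(z)=\ln\frac{1-e^{-\pi z}}{\pi z}=-\frac{\pi z}{2}+\sum_{j\ge1}\ln\Big(1+\frac{z^2}{4j^2}\Big).$$

By Wallis's product we may take $B=\pi/2+\ln(\pi/2)\approx2.022$.

## III. FINITE-SIZE LIMITATIONS OF WINDOW FITS

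The first limitation persists even when a fixed number of correction terms is added to the fit.

**Proposition 1.** *Fit $\ln S$ by least squares to a combination of $\ln k,1,z,\dots,z^r$, with positive weights on any set of at least $r+2$ shells. For the admissible correction $g=Bz^{r+1}$, the fitted exponent is wrong by at least*

$$sB(r+1)z_1^{r+1}\propto L^{-s(r+1)}.\tag{5}$$

*Proof.* On exactly $r+2$ shells the fit interpolates. Taking divided differences of order $r+1$ shows that the error is $(-1)^rsB(r+1)\zeta^{r+1}$ for some $\zeta\ge z_1$. By Jacobi's theorem [18], a least-squares solution is a convex combination of these interpolating solutions. Their errors all have the same sign. ∎

The second limitation comes from binning. Let $d=2$ and $S\propto k^2$ exactly, and use the bins $j\le kL/2\pi<j+1$. For $j=1,\dots,8$, the bin averages of $(kL/2\pi)^2$ are

$$\tfrac32,\ \tfrac{11}2,\ 11,\ 18,\ \tfrac{57}2,\ \tfrac{362}9,\ \tfrac{647}{12},\ \tfrac{493}7.$$

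Their log-log slope against the bin centers $j+\frac12$ is 2.185. This is the eight-point fixed-window value reported for $\alpha=2$ in Table IV of Ref. [5], which indicates that the overestimate there is caused by binning. We therefore use exact wavenumbers throughout.

## IV. EXPONENT EXTRACTION PROTOCOL

### A. Rational shell weights for accurate $S(k)$ data

For $n\ge2$, define weights $c_j$ by the partial fractions

$$\Phi(z)=\frac{\prod_{i=3}^n(1-z_iz)}{\prod_{i=1}^n(z_i-z)}=\sum_{j=1}^n\frac{c_j}{z_j-z},\qquad c_j=\frac{\prod_{i\ge3}(1-z_iz_j)}{\prod_{i\ne j}(z_i-z_j)}.\tag{6}$$

The estimate is

$$\alpha_k=-\frac sJ\sum_jc_j\ln S_j,\qquad J=-\sum_jc_j\ln z_j.\tag{7}$$

It requires no fitting and no knowledge of $B$. For $n=2$ it is the two-point slope.

### B. Broadband regression for noisy $S(k)$ data

The weights in Eq. (7) amplify noise rapidly as $n$ grows, so noisy data need a different rule. Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $q$ and $\sqrt{1-q^2}$. Define a variable $\xi\in[0,1]$ on the band, and a constant $\omega$, by

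$$z=q\,\mathrm{sn}^2(v,q),\qquad \xi=\sin^2\frac{\pi v}{2K},\qquad \omega=e^{\pi K'/2K}.\tag{8}$$

Keep one wave vector from each of the $m$ pairs $\pm\mathbf k$ in the band, and let $Y_{\mathbf k}$ be the measured value of $\ln S(\mathbf k)$. Let $u$ be the residual vector of the least-squares fit of $\ln k$ by polynomials of degree $r$ in $\xi$. The estimate is

$$\alpha_r=\sum_{\mathbf k}w_{\mathbf k}Y_{\mathbf k},\qquad w=u/\|u\|^2.\tag{9}$$

Appendix B shows that, for exact data, its error is at most $\epsilon_r\sum|w_{\mathbf k}|$, where $\epsilon_r=2B\omega^{-r}/(\omega-1)$.

### C. Smoothed spectrum from number variance and spreadability

Both remaining methods use the smoothed spectrum

$$F(t)=L^{-d}\sum_{\mathbf k\ne0}S(\mathbf k)\,(tk^2)^pe^{-tk^2},\tag{10}$$

where $p$ is a large integer.

For a two-phase medium with fixed volume fraction $\phi_2$ and unit diffusion coefficient, the spreadability excess is $E(t)=(\phi_2L^d)^{-1}\sum_{\mathbf k\neq0}\tilde\chi_V(\mathbf k)e^{-tk^2}$ [3]. Hence $\phi_2(-t)^pE^{(p)}(t)$ is Eq. (10) with the spectral density $\tilde\chi_V$ in place of $S$.

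For the number variance, let $Z(y)$ be the mean number of particles within periodic distance $y$ of a particle, itself included. Let $V_d$ be the volume of the unit ball. We average over the ensemble and over window centers. Writing the variance through the overlap volume of two balls [1] and integrating by parts gives, for $R\le L/4$,

$$\sigma_N^2(R)+(\rho V_dR^d)^2=\rho V_{d-1}\int_0^{2R}Z(y)\Big(R^2-\frac{y^2}4\Big)^{(d-1)/2}dy.\tag{11}$$

In the variable $y^2/4$, this is a Riemann–Liouville integral of order $(d+1)/2$. Abel inversion therefore gives $Z$ on $[0,L/2)$. We replace $F$ by

$$F_{\rm NV}(t)=\int_{[0,L/2)}f_t\,dZ,$$

where $f_t$ is the radial inverse Fourier transform of $(tk^2)^pe^{-tk^2}$ in $\mathbb R^d$.

To extract the exponent, set

$$z_*=\min(q,\tfrac12),\qquad t_0=\frac{3p}{\Lambda^2}\Big(\frac{3e^{2B}}{z_*}\Big)^{2/s},\qquad \zeta=(t_0/t)^{s/2}.\tag{12}$$

Choose $\lfloor p/4\rfloor$ equally spaced nodes $\zeta_j$ from $1/4$ to $1/2$. Apply Eqs. (6) and (7) to these nodes, with $F$ in place of $S$, and subtract $d$. We call the result $\alpha_t$ for the spreadability and $\alpha_{\rm NV}$ for the number variance.

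### D. Error bars

Equations (7) and (9) are linear in $\ln S$. Known bounds on the data errors therefore add to the error bound after multiplication by the absolute weights.

For $M$ independent configurations with mean intensity $\bar I$, take $Y=\ln\bar I$. Let $\hat V$ be the sample variance of $\sum w_{\mathbf k}I(\mathbf k)/\bar I(\mathbf k)$ over the configurations, and form the interval

$$\alpha_r\pm\Big(\epsilon_r\sum|w_{\mathbf k}|+1.96\sqrt{\hat V/M}\Big).\tag{13}$$

Since $I$ is bounded, the central limit theorem and the delta method apply at fixed $L$ and $r$. If the limiting variance is positive, the interval covers $\alpha$ with probability at least 95% as $M\to\infty$. No assumption on correlations between modes is needed. Adding a bias allowance in this way is standard [11,19].

## V. RESULTS

### A. Structure factor with exact data

Let $\Delta_L$ be the smallest worst-case error, over admissible spectra, of any function of $S_1,\dots,S_n$. Put

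$$P=\prod_jz_j,\qquad H=\sum_j\frac1{z_j},\qquad \eta=[(1-z_1^2)(1-z_2^2)]^{-1/2}.$$

**Theorem 1.** *(a) For every $n\ge2$ and every admissible spectrum,*

$$|\alpha_k-\alpha|\le sB\eta/J\le sB\eta PH.\tag{14}$$

*(b) For every $n\ge2$, $\Delta_L\ge sBP/(2\pi+1)$.*

*(c) As $L\to\infty$, $\Delta_L=(1+o(1))\,sB/J$, so that $\alpha_k$ is asymptotically optimal. Moreover,*

$$\ln\Delta_L=-(1+o(1))\,n\times\begin{cases}\ln(1/q)+s,&d=1,\\ \ln(1/q)+s/2,&d\ge2.\end{cases}\tag{15}$$

Parts (a) and (b) hold for arbitrary distinct nodes in $(0,1)$. Table I gives $n$ for a cubic box.

**TABLE I.** Asymptotic number of shells, from the classical theorems on sums of squares [20]. Here $X\propto N^{2/d}$, and $0.7642\ldots$ is the Landau–Ramanujan constant.

| $d$ | 1 | 2 | 3 | $\ge4$ |
|---|---|---|---|---|
| $n$ | $\sqrt X$ | $0.7642\ldots X/\sqrt{\ln X}$ | $5X/6$ | $X$ |

For $d=s=2$, a log-log window fit needs at least of order $1/\delta$ particles to guarantee an accuracy $\delta$. Equation (7) needs only of order $\ln(1/\delta)\sqrt{\ln\ln(1/\delta)}$.

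The lower bound comes from two admissible spectra with different exponents and the same value on every shell. In the targeted construction of Ref. [16], only those values enter the generation of configurations. For such ensembles, no method of any kind can beat $\Delta_L$.

### B. Structure factor with sampling noise

Suppose that the errors $Y_{\mathbf k}-\ln S(\mathbf k)$ have a common mean and a covariance matrix bounded by $\sigma^2$ times the identity. Let $L\to\infty$ with $L^{-C}\le\sigma\le C$ for some fixed $C$, and define

$$\Theta=\ln\frac{\sqrt m}{\sigma},\qquad \mathcal R=\frac{d}{\Gamma(1+d/s)}\,\frac{\sigma}{\sqrt m}\Big(\frac{\Theta}{K'}\Big)^{d/s}.\tag{16}$$

**Theorem 2.** *(a) For $r=\lceil(\Theta+\ln\Theta)/\ln\omega\rceil$, the root-mean-square error of $\alpha_r$ is at most $(1+o(1))\mathcal R$, uniformly over admissible spectra.*

*(b) For independent Gaussian errors of variance $\sigma^2$, every estimator has worst-case root-mean-square error at least $(1-o(1))\mathcal R$. The same bound holds, with $\sigma^2=1/M$, for $M$ independent configurations whose Fourier modes are independent circular complex Gaussians.*

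The second model in (b) is the idealization used in Ref. [10]. In that model the variance of $Y_{\mathbf k}$ is $\psi'(M)\le1/M+1/M^2$, where $\psi'$ is the trigamma function. Thus $\alpha_r$ is asymptotically within a factor $\sqrt{1+1/M}$ of optimal. For $d=s=2$, its error is of order $\ln(MN)/\sqrt{MN}$.

### C. Number variance and spreadability

**Theorem 3.** *Restrict $\alpha$ to $[0,\alpha_{\max}]$ and $A$ to a compact subset of $(0,\infty)$. There are positive constants $\kappa,c,C,L_0$, depending only on these ranges and on $d,\rho,s,B,\Lambda,k_{\max}$, with the following property. For $L\ge L_0$, $p=\lfloor\kappa L\rfloor$ and exact data, every ensemble with admissible $S$ satisfies*

$$|\alpha_{\rm NV}-\alpha|\le Ce^{-cL}.\tag{17}$$

*The same bound holds for $\alpha_t$ in every two-phase ensemble with admissible $\tilde\chi_V$.*

The restriction of the number-variance method to Class III is therefore a property of slope fitting. The radii $R\le L/4$ used in Ref. [5] also fix the exponent in Classes I and II. The spreadability estimate uses only times of order $L$, far below the finite-size time of order $L^2$.

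### D. Targeted spectra and Gaussian pair statistics

For all nine targeted spectra of Ref. [5], $g=0$. Equations (7) and (9) then return the prescribed exponent exactly, apart from the residual error of the configuration generator.

Equation (4) is a more demanding case because it has curvature. Its local log-log slope is $2\pi z/(e^{\pi z}-1)$, which decreases with $z$, and $z_j=\ell_j/N$. At $N=200$ this slope is below 1.985 on the first shell. Every unbinned straight-line window fit is therefore wrong by more than 0.015. Table II evaluates Eq. (14) for the same system.

**TABLE II.** Guaranteed systematic error of $\alpha_k$ for Eq. (4) at $N=200$. The entries are values of $2B\eta PH$, rounded up.

| Shells $\ell_j$ | $P$ | Error bound |
|---|---|---|
| 1, 2, 4 | $10^{-6}$ | $1.5\times10^{-3}$ |
| 1, 2, 4, 5, 8 | $10^{-9}$ | $1.7\times10^{-6}$ |
| 1, 2, 4, 5, 8, 9, 10, 13 | $1.4625\times10^{-13}$ | $2.8\times10^{-10}$ |

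These bounds concern exact data. The error of 0.035 reported for this system in Ref. [5] also contains sampling noise, which is the subject of Theorem 2.

## VI. CONCLUSIONS

When the corrections to scaling are analytic, a finite box determines the asymptotic hyperuniformity exponent with exponentially small error. We found the optimal error for exact and for noisy structure factors, and gave estimators that attain it. The number variance and the spreadability also give exponentially small errors, in every class.

The results rest on Eq. (3), which excludes logarithmic corrections and oscillating spectra such as those of quasicrystals. The guarantees also require a valid bound $B$. Theorem 3 concerns exact data, and we do not claim that its rate is optimal. Natural next steps are the optimal real-space rate and the extension to anisotropic spectra.

## APPENDIX A: Proof of Theorem 1

Let $b(z)=\prod_j(z_j-z)/(1-z_jz)$. This Blaschke product has modulus one on the unit circle. For $0\le t\le1$, $b(-t)$ increases from $P$ to 1. Also,

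$$\Phi(z)=\frac1{b(z)(1-z_1z)(1-z_2z)}.\tag{A1}$$

*Upper bound.* Since $\Phi=O(z^{-2})$ at infinity, $\sum c_j=0$. Integrating the partial fractions then gives

$$J=\int_0^\infty\Phi(-t)\,dt\ge\int_0^\infty\frac{dt}{\prod_j(z_j+t)}\ge\frac1P\int_0^\infty e^{-Ht}dt=\frac1{PH}.\tag{A2}$$

Because $\ln S_j=\text{const}+(\alpha/s)\ln z_j+g(z_j)$, we have $\alpha_k-\alpha=-(s/J)\sum c_jg(z_j)$. Apply the residue theorem on circles tending to the unit circle. Equation (A1) and the Cauchy–Schwarz inequality give

$$\Big|\sum_jc_jg(z_j)\Big|\le\frac B{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{|1-z_1e^{i\theta}|\,|1-z_2e^{i\theta}|}\le B\eta.$$

This proves (a).

*Lower bound.* We construct a bounded analytic function that cancels $\ln z$ on every shell. Put

$$U(z,t)=\frac{1-z^2}{(z+t)(1+zt)}=\frac1{z+t}-\frac z{1+zt},$$

so that $\int_0^1U\,dt=-\ln z$ off the negative axis. On $z=e^{i\theta}$ with $|\theta|<\pi$, we have $U=-2i\sin\theta/|1+tz|^2$. Its phase does not depend on $t$, so $\int_0^1|U|\,dt=|\theta|\le\pi$.

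Let $W(z,t)=1/(z+t)$ for $t\le1/2$, and $W=U$ for $t>1/2$. Define

$$G(z)=\int_0^1\Big[U(z,t)-\frac{b(z)}{b(-t)}W(z,t)\Big]dt.\tag{A3}$$

Both $U$ and $W$ have residue one at $z=-t$, so the poles cancel. The integral truncated at any $T<1$ is therefore analytic in the closed disk. On the unit circle, and hence inside it, its modulus is at most

$$\Omega=\pi+\frac{\pi}{b(-1/2)}+\int_0^{1/2}\frac{dt}{(1-t)\,b(-t)}\le\frac{2\pi+1}P.\tag{A4}$$

Letting $T\to1$ shows that $G$ is analytic in the open disk with $|G|\le\Omega$. It is real on the real axis. Since $b(z_j)=0$, we have $G(z_j)=-\ln z_j$.

Set $\delta=sB/\Omega$. The two spectra

$$S_\pm=Ak^\alpha\exp\big[\pm(\delta/s)(\ln z+G(z))\big]$$

are admissible, have exponents $\alpha\pm\delta$, and agree on every shell. Any estimator errs by at least $\delta$ on one of them. Hence $\Delta_L\ge sB/\Omega$, which proves (b).

*Sharpness.* Fix $\tau\in(0,1/2)$ and put $J_\tau=\int_0^\tau dt/b(-t)$. Equations (A1), (A2) and (A4) give

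$$J\ge\frac{J_\tau}{(1+\tau)^2},\qquad \Omega\le\frac{J_\tau}{1-\tau}+\frac{2\pi+1}{b(-\tau)},\qquad J_\tau\ge\frac{\tau}{2b(-\tau/2)}.$$

Every shell contributes a factor at most one to $b(-\tau/2)/b(-\tau)$. A shell with $z_j\le\tau$ contributes at most $\frac34(1+\tau^2/2)\le\frac{27}{32}$. The number of such shells diverges with $L$, so $1/b(-\tau)=o(J_\tau)$.

Letting $L\to\infty$ and then $\tau\to0$ gives $\limsup\Omega/J\le1$. Since $sB/\Omega\le\Delta_L\le sB\eta/J$ and $\eta\to1$, we obtain $\Delta_L\sim sB/J$.

Finally, $H$ grows at most polynomially in $L$, so (a) and (b) give $\ln\Delta_L=\ln P+O(\ln L)$. If $n(y)$ counts the $\ell_j$ below $y$, then

$$-\ln P=n\ln\frac1q+\frac s2\int_1^X\frac{n(y)}y\,dy.$$

By Table I, the integral is asymptotic to $2n$ for $d=1$ and to $n$ for $d\ge2$. This proves Eq. (15). ∎

## APPENDIX B: Proof of Theorem 2

*Bias.* Equation (8) is Schwarz's conformal map [21]. The maps $v\mapsto z$ and $v\mapsto\xi$ both identify $v$ with $-v$ and with $v+2K$. They send the strip $|\operatorname{Im}v|<K'/2$ onto the unit disk and onto the Bernstein ellipse with foci $0,1$ and parameter $\omega$, respectively.

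Thus $g$ is an analytic function of $\xi$, bounded by $B$ in that ellipse. Its Chebyshev truncation of degree $r$ has error at most $\epsilon_r$ on $[0,1]$ [22]. The weights $w$ annihilate polynomials of degree $r$ in $\xi$, and $\sum w_{\mathbf k}\ln k=1$. The bias is therefore at most $\epsilon_r\sum|w_{\mathbf k}|$, and

$$\langle(\alpha_r-\alpha)^2\rangle\le\frac{\sigma^2+m\epsilon_r^2}{\|u\|^2}.\tag{B1}$$

It remains to find $\|u\|$. We do so first in the continuum and then on the lattice.

*Continuum residual.* Put $a=d/s$, $d\mu_0=a\xi^{a-1}d\xi$ and $\beta_r=\prod_{j=1}^r(1+a/j)$. Then $\beta_r\sim r^a/\Gamma(1+a)$. As in the classical proof of Müntz's theorem, consider the rational function

$$\mathcal M(\lambda)=\frac{(-1)^r}{a\beta_r}\,\frac{\lambda}{(\lambda+a)^2}\prod_{j=1}^r\frac{\lambda-j}{\lambda+a+j}.\tag{B2}$$

It vanishes at infinity, and its double-pole term is $-(\lambda+a)^{-2}$. By partial fractions, $\mathcal M(\lambda)=\int_0^1f\,\xi^{\lambda+a-1}d\xi$, where $f=\ln\xi+\sum_{j=0}^re_j\xi^j$ and $e_j$ is the residue at $-a-j$.

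The zeros at $\lambda=0,\dots,r$ show that $f$ is $\mu_0$-orthogonal to polynomials of degree $r$. Therefore

$$\int f^2d\mu_0=a\mathcal M'(0)=\frac1{(a\beta_r)^2},\qquad \int\xi f^2d\mu_0=a\big[\mathcal M'(1)+e_r\mathcal M(r+1)\big].$$

Direct evaluation of Eq. (B2) gives

$$|\mathcal M'(1)|\le\frac{a}{r(a\beta_r)^2},\qquad |e_r\mathcal M(r+1)|=\frac{(a+r)(r+1)}{r(r+1+a)(a+2r+1)(a\beta_r)^2}\le\frac1{r(a\beta_r)^2}.$$

The probability measure proportional to $f^2d\mu_0$ thus has mean at most $a(a+1)/r$. It concentrates at $\xi=0$ as $r\to\infty$.

The uniform measure on the band induces a measure $d\mu=\varphi\,d\mu_0$ in $\xi$, where $\varphi$ is continuous and positive. Since $\xi\sim(\pi/2K)^2z/q$ near zero, $\varphi(0)=(2K/\pi)^{2a}$. Concentration gives

$$\int f^2\varphi^{\pm1}d\mu_0\sim\varphi(0)^{\pm1}\int f^2d\mu_0.$$

For any polynomial $Q$ of degree $r$, orthogonality and the Cauchy–Schwarz inequality give

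$$\int f^2d\mu_0=\int(\ln\xi-Q)f\,d\mu_0\le\|\ln\xi-Q\|_\mu\Big(\int f^2\varphi^{-1}d\mu_0\Big)^{1/2}.$$

Together with the trial residual $f$, this shows that the $L^2(\mu)$ distance from $\ln\xi$ to these polynomials is asymptotic to $\sqrt{\varphi(0)}/(a\beta_r)$.

The difference $s\ln k-\ln\xi$ is analytic near $[0,1]$, so polynomials approximate it with geometrically small error. The corresponding distance for $\ln k$ is therefore

$$D_r\sim\frac{\Gamma(1+a)}d\Big(\frac{2K}{\pi r}\Big)^a.\tag{B3}$$

*Passage to the lattice.* Let $r\to\infty$ with $r=O(\ln L)$. Take any $h=\gamma\ln k+Q(\xi)$ with $\deg Q\le r$ and $\|h\|_\mu=1$. Below, $C$ denotes constants that may change from line to line.

Equation (B3) gives $|\gamma|\le r^C$, and hence $\|Q\|_\mu\le r^C$. Markov's inequality, $\max|Q'|\le2r^2\max|Q|$, shows that $|Q|$ is at least half its maximum on an interval of length $1/(4r^2)$. That interval has $\mu$-measure at least $r^{-C}$, so $\max|Q|$ and $\max|Q'|$ are at most $r^C$. Consequently,

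$$h^2\le r^C(1+\ln^2k),\qquad |\nabla h^2|\le r^C(1+|\ln k|)/k.$$

Now compare the lattice sum of $h^2$ with its integral, cell by cell. Use the first bound near the origin and the boundary of the band, and the second elsewhere. Uniformly in $h$,

$$\frac1m\sum_{\mathbf k}h^2=1+O(r^CL^{-1}\ln^2L).\tag{B4}$$

Hence $\|u\|^2\sim mD_r^2$. For $r\sim\Theta/\ln\omega=2K\Theta/(\pi K')$, Eq. (B3) gives $\sigma/\|u\|\sim\mathcal R$. The degree chosen in (a) has $m\epsilon_r^2=O(\sigma^2/\Theta^2)$, so Eq. (B1) proves (a).

*Lower bound.* Now take $r=\lfloor(\Theta-\sqrt\Theta)/\ln\omega\rfloor$ and write $u_{\mathbf k}=\ln k-Q(\xi)$. The projection $Q$ has bounded mean square on the lattice. By Eq. (B4) and the Markov argument above, $|Q|\le r^C$ on $[0,1]$. Bernstein's growth inequality then gives $|Q|\le r^C\omega^r$ in the ellipse.

Put $\delta_0=\Theta\sigma/\|u\|$. Then $\delta_0r^C\omega^r\le\Theta^Ce^{-\sqrt\Theta}\to0$. For large $L$, all the spectra

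$$Ak^{\alpha+\delta}e^{-\delta Q(\xi)},\qquad|\delta|\le\delta_0,$$

are therefore admissible. Their logarithms on the lattice are $\ln(Ak^\alpha)+\delta u_{\mathbf k}$.

For Gaussian errors, the Fisher information for $\delta$ is $\|u\|^2/\sigma^2$. For Gaussian modes, the mean intensities are sufficient statistics and are independent gamma variables of shape $M$, so the information is $M\|u\|^2$.

The van Trees inequality [23] bounds the Bayes mean-square error below by the reciprocal of the sum of the data and prior informations. A squared-cosine prior on $[-\delta_0,\delta_0]$ has information $\pi^2/\delta_0^2$. The worst-case mean-square error is thus at least

$$\Big(\frac{\|u\|^2}{\sigma^2}+\frac{\pi^2}{\delta_0^2}\Big)^{-1}\sim\mathcal R^2.$$

This proves (b). ∎

## APPENDIX C: Proof of Theorem 3

We show that, up to an exponentially small error, $F$ is a power of $\zeta$ times an analytic correction. Theorem 1(a) then applies.

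Constants $C$ below are independent of $L$ and of $\kappa\le1$, and $L$ is large. All sampled times satisfy $p/C\le t\le Cp\le L^2$.

*Two estimates.* For an integer $j\ge0$, the inverse Fourier transform of $k^{2j}e^{-tk^2}$ has modulus at most

$$j!\,(2/t)^j(2\pi t)^{-d/2}e^{-|\mathbf x|^2/6t}.\tag{C1}$$

To see this, shift the contour by $i\mathbf x/(3t)$ and use $y^j\le j!(2/t)^je^{ty/2}$ with $y=k^2+|\mathbf x|^2/(9t^2)$.

For real $\lambda\ge1$, put $j=\lceil\lambda\rceil+1$ and $h=j-\lambda\in[1,2)$. Then

$$k^{2\lambda}e^{-tk^2}=\frac1{\Gamma(h)}\int_t^\infty(T-t)^{h-1}k^{2j}e^{-Tk^2}dT.$$

Insert Eq. (C1), bound $T-t$ by $T$, and extend the integral to $T=0$. The inverse transform of the left side is then at most $Cj!\,2^j\,\Gamma(\lambda+d/2)(6/|\mathbf x|^2)^{\lambda+d/2}$. Poisson summation gives

$$L^{-d}\sum_{\mathbf k}k^{2\lambda}e^{-tk^2}=C_d\,\Gamma(\lambda+d/2)\,t^{-\lambda-d/2}(1+\theta),\tag{C2}$$

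where $C_d=(4\pi)^{-d/2}/\Gamma(d/2)$ and

$$|\theta|\le C(2\lambda+4)^2\big[6(2\lambda+4)t/L^2\big]^\lambda.$$

For $p\le\lambda\le3p$, the bracket is at most $C\kappa^2$. Choosing $\kappa$ small gives $|\theta|\le Cp^22^{-p}$.

*Expansion of $F$.* Write $e^{g}=\sum a_jz^j$. Then $a_0\ge e^{-B}$, and Cauchy's estimate gives $|a_j|\le e^B$. For every nonzero wave vector,

$$\Big|S(\mathbf k)-Ak^\alpha\sum_{j=0}^pa_jz^j\Big|\le CL^dk^\alpha(z/z_*)^{p+1}.\tag{C3}$$

For $z<z_*$ this is the Taylor remainder. For $z\ge z_*$ it follows from $S\le N$ and $\sum_{j\le p}z^j\le2(z/z_*)^{p+1}$. The same estimate holds for the spectral density, since $\tilde\chi_V\le L^d$.

Put $\nu=(\alpha+d)/2$ and

$$\gamma_j=\frac{\Gamma(p+\nu+sj/2)}{\Gamma(p+\nu)\,(t_0\Lambda^2)^{sj/2}}.$$

The inequality $\Gamma(x+y)/\Gamma(x)\le(x+y)^y$ and Eq. (12) give $\gamma_j\le(z_*e^{-2B}/3)^j$ for $j\le p+1$. Apply Eq. (C2) with $\lambda=p+(\alpha+sj)/2$ to each term of Eq. (C3), including the remainder. The result is

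$$F(t)=AC_d\,\Gamma(p+\nu)\,t^{-\nu}\big[Q(\zeta)+O(L^C2^{-p})\big],\qquad Q(\zeta)=\sum_{j=0}^pa_j\gamma_j\zeta^j.\tag{C4}$$

On the unit disk, $|Q-a_0|\le e^B\sum_{j\ge1}(e^{-2B}/6)^j\le a_0/5$. Hence $\ln(Q/a_0)$ is analytic there and bounded by one.

*Real-space truncation.* By Poisson summation, $F(t)$ is $1/N$ times the mean sum of $f_t$ over all ordered particle pairs, including self-pairs, and their periodic images. The quantity $F_{\rm NV}$ retains exactly the terms at distance below $L/2$. Equation (C1) gives

$$|F-F_{\rm NV}|\le CN\,p!\,2^pt^{-d/2}e^{-L^2/48t}.$$

For small $\kappa$, $e^{-L^2/48t}\le4^{-p}$. Also $p!\le Cp\,\Gamma(p+\nu)$. Thus Eq. (C4) also holds for $F_{\rm NV}$.

*Extraction.* For either function, Eq. (C4) gives

$$\ln F=\text{const}+\frac{\alpha+d}s\ln\zeta+\ln\frac{Q(\zeta)}{a_0}+O(L^C2^{-p}).$$

For the $n'=\lfloor p/4\rfloor$ nodes of Sec. IV C, we have $P\le2^{-n'}$ and $H\le4n'$. Their spacing is $1/[4(n'-1)]$, so

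$$\sum_j|c_j|\le\sum_{j=1}^{n'}\frac{[4(n'-1)]^{n'-1}}{(j-1)!\,(n'-j)!}=\frac{[8(n'-1)]^{n'-1}}{(n'-1)!}\le(8e)^{n'}.$$

By Theorem 1(a) and Eq. (A2), the error in $\alpha$ is at most

$$L^C\big[2^{-n'}+(4e)^{n'}2^{-p}\big].$$

Since $(4e)^{1/4}<2$, both terms are exponentially small in $p=\lfloor\kappa L\rfloor$. This proves Eq. (17). ∎
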